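# A short proof of the Pchelintsev–Shestakov theorems on (−1,1) and Jordan monsters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pchelintsev and Shestakov proved that, in characteristic 0, the (−1,1)-monster has the same identities as the (−1,1) Grassmann algebra, the Grassmann envelope of the superalgebra of vector fields on a line, and the Grassmann envelope of any simple nonassociative (−1,1)-superalgebra. We give a short proof. On a superalgebra of vector type, a multilinear polynomial is a differential operator, and its leading coefficients decide whether it is an identity. The same argument gives their minimality theorems and the Jordan analogues.

## 1. Introduction

All algebras are over a field $\Phi$ of characteristic 0, so an ideal of identities $\operatorname{Id}A$ is determined by its multilinear elements. We write $(a,b,c)=(ab)c-a(bc)$. A *(−1,1)-algebra* satisfies
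$$(a,b,b)=0,\qquad (a,b,c)+(b,c,a)+(c,a,b)=0 .$$
We call the second identity *cyclic*. The algebra is *strongly* (−1,1) if also $[[a,b],c]=0$. We write $A^\sharp$ for the unital hull of $A$, and $A^+$ for $A$ with the product $\frac12(ab+ba)$.

Let $G$ be the unital associative Grassmann algebra on $g_1,g_2,\dots$. A superalgebra $S$ is (−1,1), Jordan, etc., if its envelope $G(S)=S_{\bar0}\otimes G_{\bar0}+S_{\bar1}\otimes G_{\bar1}$ is.

### The algebras

Let $\Gamma$ be a commutative associative algebra with a derivation $D\colon a\mapsto a'$, and let $\gamma\in\Gamma$. The superalgebra of *vector type* $B(\Gamma,D,\gamma)$ has even part $\Gamma$, odd part a copy $\bar\Gamma$ of $\Gamma$, and products
$$a\bar b=\bar ba=\overline{ab},\qquad \bar a\,\bar b=\gamma ab+2a'b+ab'. \tag{1}$$
It is strongly (−1,1), by a direct check [S1]. Taking instead $\bar a\bar b=a'b-ab'$ gives the Jordan superalgebra $J(\Gamma,D)$. Put
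$$W=B(\Phi[t],\tfrac d{dt},0),\qquad T=\operatorname{Id}G(W),\qquad T^+=\operatorname{Id}G\big(J(\Phi[t],\tfrac d{dt})\big).$$

The theorems concern the following objects.

* $A_0$ is the strongly (−1,1)-algebra with generators $z,e_1,e_2,\dots$ and relations
$$[z,A_0]=0,\qquad e_ie_j+e_je_i=(e_i,e_j,e_p)=([e_i,e_j],e_p,e_q)=((z,e_i,e_j),e_p,e_q)=0 .$$
The *(−1,1)-monster* $\mathcal F$ and the *Jordan monster* are the free algebras of countable rank in $\operatorname{Var}A_0$ and $\operatorname{Var}A_0^+$.
* $G_{(-1,1)}$ is the subalgebra of $G(F)$ generated by all $x\otimes g_i$, where $F$ is the free (−1,1)-superalgebra on one odd generator $x$.
* $A_{VF}=B(\Phi V,D,0)$, where $\Phi V$ is the algebra of a commutative semigroup $V$, with basis $a_v$, and $Da_v=2\tau(v)a_{\lambda(v)}$. Here $\tau\colon V\to\Phi$ is additive, and $\lambda$ is defined except possibly at $0$ and satisfies $\lambda(u+v)=\lambda(u)+v$. As in [PS, Lemma 6.3], $\tau\ne0$; otherwise $A_{VF}$ is associative. Its supersymmetrization is $J_{VF}$.
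* $J[\mathcal Z;x]$ is the Jordan superalgebra generated by an odd element $x$ and a nonempty set $\mathcal Z$ of even elements, subject to $(z,a,b)+(-1)^{|a||b|}(z,b,a)=0$ for all $z\in\mathcal Z$ and all homogeneous $a,b$.

A *meta-ideal* is a nonzero subalgebra joined to the whole algebra by a finite chain in which each term is an ideal of the next.

### The theorems

The following results are due to Pchelintsev and Shestakov [PS]. The main one is Theorem A.

**Theorem A.** *Let $S$ be any simple nonassociative (−1,1)-superalgebra. Then $A_0$, $G_{(-1,1)}$, $G(A_{VF})$ and $G(S)$ have the same ideal of identities, namely $T$.*

**Theorem B.** *(a) $\operatorname{Var}A_0$ is the smallest variety of (−1,1)-algebras containing a prime nonassociative algebra. (b) Every meta-ideal of $\mathcal F$ has ideal of identities $T$. (c) A meta-ideal of $\mathcal F$ contained in its commutator ideal is not free in any variety.*

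**Theorem C.** *Let $J(\Gamma,D)$ be prime. Then $A_0^+$, $G_{(-1,1)}^+$, $G(J_{VF})$, $G(J(\Gamma,D))$ and $G(J[\mathcal Z;x])$ have the same ideal of identities, namely $T^+$. Their variety is minimal among the varieties containing a prime degenerate Jordan algebra.*

### Previous work and what is new

The monsters were constructed by Pchelintsev [P]. Constructions using superalgebras were given by Medvedev and Zelmanov [MZ] and by Shestakov [S1]. To my knowledge, [PS] contains the only previous proof of Theorems A–C. It finds bases of $F$ and of its central extensions (§3), characterizes "small" varieties (§4), and compares several auxiliary superalgebras by partial linearizations of basis elements (§5). It also invokes an adaptation of an embedding theorem from [ZS], and results of Roomeldi, Kleinfeld, Hentzel–Smith and Pchelintsev.

What is new here is the proof. It rests on three observations.

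1. Rescaling the odd part removes $\gamma$. Hence every $G(B(\Gamma,D,\gamma))$ satisfies $T$.
2. Commuting a differential operator with multiplications extracts its leading coefficients. Hence any identity outside $T$ forces $D\Gamma$ to be nilpotent.
3. The Jacobi identity for the operators $R_a+2L_a$ shows that $x^2$ is central in $F$.

These replace §§3–5 of [PS], and no basis of a free superalgebra is needed. The embedding of a simple superalgebra is given by an explicit formula. Theorem A is proved in §§2–4, and Theorems B and C in §§5–6.

Like [PS], we use the following two older facts. Direct proofs are given in the Appendix, so Theorem A ultimately depends only on textbook identities.

* **(S)** (Shestakov [S2].) In a simple nonassociative (−1,1)-superalgebra, even elements commute with all elements, and $(k,x,x)$ is not nilpotent for some even $k$ and odd $x$.
* **(H)** (Hentzel [H].) A prime nonassociative (−1,1)-algebra is strongly (−1,1).

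Theorems B and C also take as given, as in [PS], Pchelintsev's theorem that the two monsters are prime and degenerate [P].

No result of [PS] is assumed. We do borrow from it the model of $A_0$, the homomorphism in Lemma 4, and the form of the criterion in Proposition 5. The idea of localizing a simple superalgebra comes from [ZS], and observation 2 is the usual way to compute a principal symbol.

## 2. Leading coefficients

Let $f$ be multilinear of degree $n$, and let $\varepsilon\in\{0,1\}^n$. Define $f^\varepsilon$ by changing the signs of monomials of $f$ in the usual way, so that
$$f(s_1\otimes h_1,\dots,s_n\otimes h_n)=f^\varepsilon(s_1,\dots,s_n)\otimes h_1\cdots h_n\qquad(h_i\in G_{\varepsilon_i}).$$
Then $f\in\operatorname{Id}G(S)$ if and only if each $f^\varepsilon$ vanishes on arguments of parities $\varepsilon$. Since $(f^\varepsilon)^\varepsilon=f$, the envelope of the superalgebra $A\otimes G$ satisfies all identities of the algebra $A$.

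Evaluate $f^\varepsilon$ in $B(\Gamma,D,\gamma)$ at $s_i=a_i$ if $\varepsilon_i=0$, and at $s_i=\bar a_i$ if $\varepsilon_i=1$. Every monomial involves exactly $m=\lfloor\frac12\sum\varepsilon_i\rfloor$ products of two odd factors. By (1), each such product contributes either one differentiation or one factor $\gamma$. So the value is $P_\varepsilon$ or $\overline{P_\varepsilon}$, where
$$P_\varepsilon(a_1,\dots,a_n)=\sum_{|\alpha|\le m}c_\alpha\,a_1^{(\alpha_1)}\cdots a_n^{(\alpha_n)}. \tag{2}$$
The $c_\alpha$ with $|\alpha|=m$ are scalars that do not depend on $\Gamma,D,\gamma$. We call these scalars, for all $\varepsilon$, the *leading coefficients* of $f$. The other $c_\alpha$ lie in $\Gamma$ and vanish when $\gamma=0$.

**Proposition 1.**

*(a) If all leading coefficients of $f$ vanish, then $f$ is an identity of every $G(B(\Gamma,D,\gamma))$.*

*(b) If some leading coefficient is nonzero, and an ideal $I$ of $\Gamma$ contains all values of all $P_\varepsilon$, then $(D\Gamma)^{2n}\subseteq I$.*

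*Proof.* (a) This is clear when $\gamma=0$. In general, extend $D$ to $\tilde\Gamma=\Gamma^\sharp[u,u^{-1}]$ by $u'=-\gamma u/3$. Then
$$\overline{ua}\;\overline{ub}=(\gamma u^2+3uu')ab+u^2(2a'b+ab')=u^2(2a'b+ab').$$
So $a+\bar b\mapsto a+\overline{ub}$ is an isomorphism from $B(\tilde\Gamma,u^2D,0)$ onto $B(\tilde\Gamma,D,\gamma)$, which contains $B(\Gamma,D,\gamma)$.

(b) Let $c_\alpha\ne0$ be a leading coefficient of $P=P_\varepsilon$. For $z\in\Gamma$, replace $P$ by
$$P(\dots,za_i,\dots)-zP(\dots,a_i,\dots).$$
The values remain in $I$. This operation kills the terms in which $a_i$ is not differentiated. In the other terms it replaces $a_i^{(j)}$ by $jz'a_i^{(j-1)}$ plus multiples of lower derivatives of $a_i$.

Perform it $\alpha_i$ times in slot $i$, for every $i$, with arbitrary $z_1,\dots,z_m$. Every other multi-index $\beta$ in (2) has some $\beta_i<\alpha_i$, so its term disappears. What remains is
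$$\alpha_1!\cdots\alpha_n!\;c_\alpha\,z_1'\cdots z_m'\,a_1\cdots a_n\in I .$$
Since $m\le n$, the claim follows. ∎

Taking $I=0$, first in $W$ and then in general, gives the following.

**Corollary 2.** *A multilinear polynomial lies in $T$ if and only if its leading coefficients vanish. Every $G(B(\Gamma,D,\gamma))$ satisfies $T$. If $D\Gamma$ is not nilpotent, its ideal of identities is exactly $T$.*

## 3. The commutative centre

Every (−1,1)-algebra $A$ satisfies
$$[ab,c]=a[b,c]+[a,c]b+(a,b,c)+(b,a,c), \tag{3}$$
$$(ab,c,d)+(a,b,[c,d])=a(b,c,d)+(a,c,d)b. \tag{4}$$
Identity (3) follows by expanding and using the defining identities. Identity (4) holds in all right alternative algebras [ZSSS].

Put $K=K(A)=\{k:[k,A]=0\}$. The next lemma is essentially classical; compare [H].

**Lemma 3.** *Let $k,l\in K$.*

*(i) We have $(k,a,b)=2(a,k,b)$. Associators with two entries in $K$ vanish, and $K$ is a commutative associative subalgebra.*

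*(ii) The map $(k,\cdot,b)$ is a derivation of $A$. The associator $(k,a,b)$ is $K$-linear in $a$ and in $b$, and*
$$(ka)(lb)=(kl)(ab)+l(k,a,b)+\tfrac12k(l,a,b). \tag{5}$$

*(iii) If $[a,b]\in K$, then $(\cdot,a,b)$ restricts to a derivation of $K$.*

*(iv) If $A$ is strongly (−1,1), then $(k,a,b)(l,c,d)$ is alternating in $a,b,c,d$.*

*Proof.* (i) By (3), $(a,b,k)=-(b,a,k)=(b,k,a)$. The cyclic identity then gives $(k,a,b)=-2(a,b,k)=2(a,k,b)$. Hence $(k,l,b)=2(l,k,b)=4(k,l,b)$, so this associator and all its permutations vanish. Now (3) gives $kl\in K$.

(ii) By (4), $(\cdot,k,b)$ is a derivation. It kills $K$, so it is $K$-linear. By (i) the same holds for $(k,\cdot,b)$. Therefore $(ka)(lb)=k(a(lb))+l(k,a,b)$. Also
$$a(lb)=(la)b-(a,l,b)=l(ab)+\tfrac12(l,a,b),$$
and (5) follows.

(iii) By (4) and (i), for every $v\in A$,
$$k(v,a,b)+(k,a,b)v=(kv,a,b)=(vk,a,b)=v(k,a,b)+(v,a,b)k .$$
This gives both $(k,a,b)\in K$ and the Leibniz rule.

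(iv) The derivations $\Delta_1=(k,\cdot,b)$ and $\Delta_2=(l,\cdot,d)$ map $A$ into $K$ and kill $K$. Thus
$$0=\Delta_1\Delta_2(ac)=\Delta_1a\,\Delta_2c+\Delta_1c\,\Delta_2a .$$
So the product is skew in $a,c$. It is also skew in $a,b$ and in $c,d$. ∎

For a (−1,1)-superalgebra $S$, put
$$\Gamma(S)=\{k\in S_{\bar0}:k\otimes1\in K(G(S))\}.$$
These are the even elements that commute with all of $S$. Apply Lemma 3 to $k\otimes1$, $l\otimes1$, $a\otimes g_1$, $b\otimes g_2$. It shows that (5) and the linearity in (ii) hold unchanged for $k,l\in\Gamma(S)$ and odd $a,b\in S$.

**Lemma 4.** *Let $\Gamma=\Gamma(S)$, and let $x$ be odd with $x^2\in\Gamma$. Then $Dk=\frac12(k,x,x)$ is a derivation of $\Gamma$, and*
$$B(\Gamma,D,x^2)\to S,\qquad k+\bar l\mapsto k+lx,$$
*is a homomorphism. If $lx=0$, then $l\,D\Gamma=0$.*

*Proof.* The commutator $[x\otimes g_1,x\otimes g_2]=2x^2\otimes g_1g_2$ lies in $K(G(S))$, so Lemma 3(iii) shows that $D$ is a derivation of $\Gamma$. Formula (5) reads $(kx)(lx)=x^2kl+2k'l+kl'$, which is (1). The other products are preserved by Lemma 3(i). Finally, $2lk'=(k,lx,x)$. ∎

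**Proposition 5.** *If $A$ is strongly (−1,1) and $(K,A,A)$ is not nilpotent, then $\operatorname{Id}A\subseteq T$.*

*Proof.* Suppose $A$ has a multilinear identity $f\notin T$ of degree $n$. Put $r=2n+1$, and take any $k_1,\dots,k_r\in K$ and $a_1,\dots,a_{2r}\in A$.

In $S=A\otimes G$ let $x=\sum_j a_j\otimes g_j$. Then $\Gamma=\Gamma(S)$ contains each $k_i\otimes 1$, and it contains $x^2=\sum_{i<j}[a_i,a_j]\otimes g_ig_j$. Since $G(S)$ satisfies $f$, Lemma 4 shows that all values of all $P_\varepsilon$ lie in the ideal $\{l\in\Gamma:l\,D\Gamma=0\}$. Proposition 1(b) gives $(D\Gamma)^r=0$. By Lemma 3(iv),
$$0=\prod_{i=1}^r(k_i\otimes1,x,x)=(2r)!\,\prod_{i=1}^r(k_i,a_{2i-1},a_{2i})\otimes g_1\cdots g_{2r}.$$
Hence $(K,A,A)^r=0$, a contradiction. ∎

## 4. Proof of Theorem A

### The algebra $G(A_{VF})$

If $\tau(v)\neq0$, then $Da_v$ is not nilpotent. Corollary 2 gives $\operatorname{Id}G(A_{VF})=T$.

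### The algebra $A_0$

In $G(B(\Phi[z,s],s\frac{\partial}{\partial z},1))$, the elements $z\otimes1$ and $\bar1\otimes g_i$ satisfy the relations of $A_0$. We check that the resulting homomorphism from $A_0$ is injective.

Put $w_{ij}=(z,e_i,e_j)$. The elements $1$, $z$, $w_{ij}$ and $e_ie_j=\frac12[e_i,e_j]$ generate a subalgebra $C$ of $K(A_0^\sharp)$. By the relations, the derivations $(\cdot,e_p,e_q)$ preserve $C$. So (5) gives $A_0^\sharp=C+\sum Ce_i$.

Each monomial in this spanning set is alternating in its indices. It suffices to check this for pairs of factors:

* for $(e_ie_j)e_p$, use the relations;
* for $w_{ij}e_p$, apply the derivation $(z,e_i,\cdot)$ to $e_je_p+e_pe_j=0$;
* for $w_{ij}w_{pq}$, use Lemma 3(iv);
* for $c(e_pe_q)$ with $c=e_ie_j$ or $c=w_{ij}$, use the relation $c(e_pe_q)=(ce_p)e_q$.

Thus $A_0$ is spanned by the monomials
$$z^n\,w_{i_1i_2}\cdots w_{i_{2m-1}i_{2m}}\,(e_{i_{2m+1}}e_{i_{2m+2}})\cdots\qquad(i_1<\dots<i_r),$$
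with an unpaired last factor $e_{i_r}$ when $r$ is odd. Their images are $2^mz^ns^m\otimes g_{i_1}\cdots g_{i_r}$, with a bar when $r$ is odd. These are linearly independent, so the homomorphism is injective.

Hence $A_0$ satisfies $T$. Since $w_{12}w_{34}\cdots w_{2m-1,2m}\ne0$ for all $m$, Proposition 5 gives $\operatorname{Id}A_0=T$.

### The algebra $G_{(-1,1)}$

Write operators on the right: $vR_a=va$ and $vL_a=av$. In any (−1,1)-algebra, the defining identities give
$$\begin{aligned}v[R_a,R_b]&=v[a,b]+2(v,a,b),\\ v[L_a,L_b]&=-[a,b]v-(v,a,b),\\ v\big([R_a,L_b]+[L_a,R_b]\big)&=(v,a,b).\end{aligned}$$
In $[R_a+\mu L_a,\,R_b+\mu L_b]$ the associator therefore has coefficient $2+\mu-\mu^2$. This vanishes for $\mu=-1$ and $\mu=2$. So the operators $d_a=R_a-L_a$ and $p_a=R_a+2L_a$ satisfy
$$[d_a,d_b]=d_{[a,b]},\qquad [p_a,p_b]=2d_{[a,b]}-p_{[a,b]} .$$
The first relation is the Jacobi identity for the commutator of the algebra. Given this, the Jacobi identities for $d_a,d_b,d_c$ and for $p_a,p_b,p_c$ become
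$$[d_{[a,b]},M_c]+[d_{[b,c]},M_a]+[d_{[c,a]},M_b]=0 \tag{6}$$
with $M=d$ and $M=p$. By linearity, (6) also holds with $M=R$ and $M=L$.

**Lemma 6.** *We have $x^2\in\Gamma(F^\sharp)$.*

*Proof.* Substitute $x\otimes g_1$, $x\otimes g_2$, $x\otimes g_3$ in (6). The three summands coincide. Hence the map $v\mapsto[v,x^2]$ on $F^\sharp$ commutes with $R_x$ and $L_x$. Its kernel is a graded subspace that contains $1$ and is invariant under $R_x$ and $L_x$.

The defining identities can be written as
$$(ab)v=a(bv)+a(vb)-(av)b,\qquad [ab,v]+[bv,a]+[va,b]=0. \tag{7}$$
They express $L_{ab}$ and $R_{ab}$ through products of a multiplication by $a$ and a multiplication by $b$. The same is true, with signs, in a superalgebra. So the kernel is invariant under multiplication by every monomial in $x$, and it equals $F^\sharp$. ∎

By Lemma 4, $F^\sharp$ is a homomorphic image of a superalgebra of vector type, since the image contains $1$ and $x$. Hence $G_{(-1,1)}$ satisfies $T$.

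Conversely, map $F$ to $B(\Phi[t],\frac d{dt},t)$ by $x\mapsto\bar1$. This maps $G_{(-1,1)}$ onto the strongly (−1,1)-algebra generated by the elements $X_i=\bar1\otimes g_i$. In that algebra $X_iX_j=t\otimes g_ig_j$ lies in $K$, and
$$(X_iX_j,X_p,X_q)=2\otimes g_ig_jg_pg_q .$$
Products of such associators with distinct indices are nonzero. Proposition 5 gives $\operatorname{Id}G_{(-1,1)}\subseteq T$.

### The algebra $G(S)$

By (S), $\Gamma=\Gamma(S)$ equals $S_{\bar0}$, and some $h=(k,x,x)$ is not nilpotent. Thus $G(S)$ is strongly (−1,1), and $(K,G(S),G(S))$ contains every $h\otimes g_ig_j$. Proposition 5 gives $\operatorname{Id}G(S)\subseteq T$.

For the reverse inclusion, extend $D=\frac12(\cdot,x,x)$ to the localization $\Gamma[h^{-1}]$ and define
$$\varphi\colon S\to B(\Gamma[h^{-1}],D,x^2),\qquad \varphi(l+y)=l+\overline{h^{-1}(k,y,x)}\qquad(l\in\Gamma,\ y\in S_{\bar1}).$$
This map is $\Gamma$-linear. To see that it is a homomorphism, we need only consider the product of two odd elements $y,z$. Put $a=(k,y,x)$ and $b=(k,z,x)$.

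The derivation $(k\otimes1,\,\cdot\,,x\otimes g_3)$ kills $(x\otimes g_1)(y\otimes g_2)\in K(G(S))$. This says that $hy=ax$. Likewise $hz=bx$. Formula (5) and linearity now give
$$h^2(yz)+\tfrac32h(h,y,z)=x^2ab+2a'b+ab',\qquad h^2(h,y,z)=(h,ax,bx)=2abh'.$$
Therefore, in $\Gamma[h^{-1}]$,
$$yz=h^{-2}(x^2ab+2a'b+ab')-3h^{-3}h'ab=\overline{h^{-1}a}\;\,\overline{h^{-1}b}.$$
So $\varphi$ is a homomorphism. Since $\varphi(h)\neq0$ and $S$ is simple, $\varphi$ is injective. Hence $G(S)$ satisfies $T$. This proves Theorem A. ∎

## 5. Proof of Theorem B

Let $A$ be a prime nonassociative (−1,1)-algebra. By (H) it is strongly (−1,1). Call a subspace $P\subseteq K$ *stable* if $(P,A,A)\subseteq P$.

If $P$ and $Q$ are stable, then so is $PQ$. By (5), applied in $A^\sharp$, the space $PA^\sharp$ is an ideal and $(PA^\sharp)(QA^\sharp)\subseteq(PQ)A^\sharp$. Since $A$ is prime,
$$\text{a product of nonzero stable subspaces is nonzero.} \tag{8}$$

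**Lemma 7.** *A strongly (−1,1)-algebra satisfying $([a,b],u,v)=0$ satisfies $[x,y]^2=0$.*

*Proof.* Put $c=[x,y]$. By Lemma 3(i), all associators containing $c$ vanish. By (3), $[x^2,y]=2xc+2(x,x,y)$. Commuting with $y$ gives $[(x,x,y),y]=-c^2$. By symmetry, $[(y,y,x),x]=-c^2$. By (4), $(\cdot,x,y)$ is a derivation, so
$$0=(c,x,y)=[(x,x,y),y]+[x,(y,x,y)]=-2c^2 .\qquad∎$$

**(a)** The subspace $H=(K,A,A)$ is stable. Suppose $H=0$. Then every subspace of $K$ is stable, so Lemma 7 and (8) make $A$ commutative. Then $A=K$ is associative, a contradiction.

Thus $H\neq0$, and by (8) it is not nilpotent. Proposition 5 gives $\operatorname{Var}A\supseteq\operatorname{Var}A_0$. The latter variety contains the prime nonassociative algebra $\mathcal F$.

**(b)** By (a) and induction along the chain, it suffices to show that a nonzero ideal $I$ of $A$ is prime and nonassociative.

The subspace $P=I\cap K$ is stable. It is nonzero, because it contains $[I,A]$ and equals $I$ when $[I,A]=0$.

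If $I$ were associative, then $P^2(P,A,A)=(P,PA,PA)=0$, so $(P,A,A)=0$ by (8). The Leibniz rule would then give $PH=0$, contrary to (8).

For an ideal $J$ of $I$, put $\hat J=\{q\in K:P^nq\subseteq J\text{ for some }n\}$. This subspace is stable. Indeed, if $P^nq\subseteq J$, $p\in P^n$ and $p_1,p_2\in P$, then
$$pp_1p_2(q,a,b)=(pq,p_1a,p_2b)-p_1p_2(p,a,b)q\in J .$$
Next, $J\neq0$ implies $\hat J\neq0$. This is clear if $J\subseteq K$. Otherwise take $j\in J$ and $a\in A$ with $[a,j]\ne0$. For $p\in P$, (3) gives $[pa,j]=p[a,j]+\frac32(p,a,j)$. Hence
$$p^2[a,j]=2p[pa,j]-[p^2a,j]\in J .$$
Squares span $P^2$, so $[a,j]\in\hat J$.

Finally, the annihilator of $P^n$ in $K$ is stable, so it is zero by (8). Thus $J_1J_2=0$ implies $\hat J_1\hat J_2=0$. By (8), $J_1=0$ or $J_2=0$. So $I$ is prime.

**(c)** Identify $G(W)$ with the space $\Lambda=\Phi[t]\otimes G$. Its product is that of $\Lambda$, except that odd $\xi,\eta$ multiply to $2\xi'\eta+\xi\eta'$. For even $a$ and odd $\xi$, induction shows that the $n$-th power of $a+\xi$ is
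$$a^n+na^{n-1}\xi+\tbinom n2a^{n-2}\xi'\xi .$$

Let $f(x_1,\dots,x_r)$ lie in the commutator ideal of $\mathcal F$, and substitute $x_i=a_i+\xi_i$. Since $f(a_1,\dots,a_r)=0$, the even part $a$ of the value lies in the ideal of $\Lambda$ generated by the odd elements $\xi_i^{(j)}$ with $j\le\deg f$. Their number $N$ does not depend on the substitution, and $a^{N+1}=0$. Hence $f^{N+3}=0$ in $\mathcal F$.

A relatively free meta-ideal inside the commutator ideal would thus have a nilpotent free generator, and would satisfy an identity $y^n=0$. This contradicts (b), since $G(W)$ has a unit. ∎

## 6. Proof of Theorem C

### Transfer of §§2–3

Proposition 1 and Corollary 2 hold for $J(\Gamma,D)$ and $T^+$. The proofs are the same, and the rescaling is unnecessary because there is no $\gamma$.

For a Jordan algebra $A$, put $K=\{k:(k,a,a)=0\text{ for all }a\}$, and let $k,l\in K$. Commutativity gives
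$$(a,k,b)=(k,a,b)-(k,b,a)=2(k,a,b).$$
As in Lemma 3(i), associators with two entries in $K$ vanish. The maps $(a,\cdot,b)$ are derivations of any Jordan algebra [ZSSS], and derivations preserve $K$. Hence $(k,\cdot,b)$ is a $K$-linear derivation, and $(k,a,b)\in K$. The proof of (5) now gives
$$(ka)(lb)=(kl)(ab)+l(k,a,b)-k(l,a,b).$$
Expanding $((kl)a)b=(k(la))b$ gives $(kl,a,b)=l(k,a,b)+k(l,a,b)$. So $K$ is a subalgebra on which each $(\cdot,a,b)$ is a derivation. Lemma 3(iv) follows as before.

These are the only properties used in Lemma 4, Proposition 5 and (8). Therefore:

* for an odd element $x$ of a Jordan superalgebra $S$, where automatically $x^2=0$, Lemma 4 gives a homomorphism $J(\Gamma(S),D)\to S$ with $D=(\cdot,x,x)$;
* if $(K,A,A)$ is not nilpotent, then $\operatorname{Id}A\subseteq T^+$;
* (8) holds in prime Jordan algebras.

### The identities

If two algebras have the same identities, so do their symmetrizations. We have $G(W)^+=G(J(\Phi[t],\frac12\frac d{dt}))$ and $G(J_{VF})=G(A_{VF})^+$. So Theorem A and Corollary 2 settle $A_0^+$, $G_{(-1,1)}^+$ and $G(J_{VF})$.

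Let $J(\Gamma,D)$ be prime. Then $D\ne0$, since otherwise $\bar\Gamma$ is an ideal with zero square. If $D\Gamma$ were nilpotent, some nonzero power $Q$ of the $D$-invariant ideal $\Gamma^\sharp D\Gamma$ would have $Q^2=0$. Then $Q+\bar Q$ would be an ideal with zero square. So $D\Gamma$ is not nilpotent, and Corollary 2 applies.

By Lemma 4, $J[\mathcal Z;x]^\sharp$ is a homomorphic image of some $J(\Gamma,D)$. Conversely, $J[\mathcal Z;x]$ maps onto $J(\Phi[t],\frac d{dt})$ by $z\mapsto t$, $x\mapsto\bar1$. So its envelope has ideal of identities $T^+$.

### Minimality

The variety contains the Jordan monster. A prime commutative associative algebra is a domain, and so is not degenerate. It therefore suffices to show that a prime algebra $A$ with $\operatorname{Id}A\supsetneq T^+$ is associative.

In such an algebra $(K,A,A)$ is nilpotent, hence zero by (8). Every subspace of $K$ is then stable, so $K$ has no nonzero element of square zero.

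Identify $G(J(\Phi[t],\frac d{dt}))$ with $\Lambda=\Phi[t]\otimes G$ under the product
$$(a+\xi)\circ(b+\eta)=ab+\xi'\eta-\xi\eta'+a\eta+b\xi. \tag{9}$$
For $X=a+\xi$, $Y=b+\eta$, $Z=c+\zeta$, expanding gives the first formula below. The other two follow from it.
$$\begin{aligned}q&:=(X,Y,Y)=3\xi\eta(b'+\eta'),\\ \kappa&:=(Y\circ Y,Z,Z)-2Y\circ(Y,Z,Z)=12\eta\eta'\zeta\zeta',\\ \rho&:=4(q,Z,Z)-3\kappa\circ X=36\eta\eta'(\xi\zeta c'-a\zeta\zeta').\end{aligned}$$
(The function $\kappa$ is also used in [PS].) All three are multiples of $\eta$, so their squares under (9) vanish. Also $\kappa$ and $\rho$ are even, so they lie in $K$ by the first formula.

These statements are polynomial identities, so they hold in $A$. Hence $\kappa=\rho=0$ in $A$. Then $(q,Z,Z)=0$, so $q\in K$, and $q=0$ because $q^2=0$. Thus $A=K$ is associative. ∎

**Remark.** Formula (9) defines an algebra for any supercommutative associative $\Lambda$ with an even derivation. On homogeneous arguments, a multilinear $f$ is again given by (2), with the same coefficients as for $J(\Gamma,D)$. So this algebra satisfies $T^+$. Skosyrskii's prime degenerate algebra [Sk], as described in [PS, §8], has this form with $\Lambda=G$. By minimality it generates the same variety as the Jordan monster. This answers the question following [PS, Proposition 8.5].

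## Appendix. Direct proofs of (H) and (S)

A reader who accepts these published facts may skip this appendix. We use Lemmas 3 and 7, identities (3)–(7), and two more textbook identities [ZSSS]:
$$(ab,c,d)-(a,bc,d)+(a,b,cd)=a(b,c,d)+(a,b,c)d, \tag{10}$$
$$(a,b,bc)=(a,b,c)b. \tag{11}$$
The first holds in all algebras, and the second in right alternative algebras.

Let $A$ be any (−1,1)-algebra. Put $U=(A,A,A)$, so that $\hat U=U+UA$ is the associator ideal. Put
$$K_2=\{u:[u,A]\subseteq K\},\qquad \{a,b,c\}=(a,b,c)+(b,a,c).$$
The defining identities give $3(a,b,c)=\{a,b,c\}-\{a,c,b\}$, and the cyclic sum of $\{a,b,c\}$ is zero. In particular, the elements $(x,x,z)$ span $U$.

### Step 1: $U\subseteq K_2$

The alternating sum of (10) over the four cyclic shifts of $a,b,c,d$ gives
$$[a,(b,c,d)]-[b,(c,d,a)]+[c,(d,a,b)]-[d,(a,b,c)]=0. \tag{12}$$
Substituting the quadruples $x,x,y,y$ and $x,y,x,y$ yields $[y,(x,x,y)]=0$. Linearizing,
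$$[w,\{a,b,c\}]=-[c,\{a,b,w\}]. \tag{13}$$
Now substitute $x,y,z,x$ in (12) and alternate in $y,z$. This gives $3[x,(x,y,z)]=-2[y,(x,x,z)]$. Hence the function
$$\psi(a;w,b,c)=[w,(a,b,c)]+[b,(a,c,w)]+[c,(a,w,b)],$$
which is alternating in $w,b,c$, satisfies $3\psi(x;x,y,z)=-8[y,(x,x,z)]$. So it suffices to show that $\psi$ takes values in $K$.

By (3), identity (6) with $M=R$ says that the cyclic sum of $\{a,b,[c,d]\}$ over $b,c,d$ is zero. Commute this with $w$, and use (13) and the Jacobi identity. We find that the alternating sum of $[d,[c,u(b)]]$ over $b,c,d$ vanishes for $u(b)=\{a,b,w\}$. By symmetry it vanishes for $u(b)=\{w,b,a\}$, and hence for every associator $u(b)$ in $a,b,w$.

Applying (13) to the first term of $\psi$ shows that $\psi(a;w,b,c)$ is a combination of terms $[c,u(b)]$ and $[b,u(c)]$. So the cyclic sum of $[d,\psi(a;w,b,c)]$ over $b,c,d$ is zero. In other words, any three of the four elements
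$$(-1)^i\,[y_i,\psi(a;y_1,\dots,\widehat{y_i},\dots,y_4)]\qquad(1\le i\le4)$$
have sum zero. Thus all four vanish, as required.

### Step 2: commutators commute with $\hat U$

Let $c=[a,b]$ and $u\in K_2$. The Jacobi identity and (6), applied to $a,b,u$, give
$$[u,c]=0,\qquad [uv,c]=u[v,c],\qquad [vu,c]=[v,c]u. \tag{14}$$
Commuting (4) and (11) with $c$ now shows that $(w,x,y)[v,c]$ is skew in $w,v$ and in $x,v$. It is also skew in $x,y$. So it is alternating in all four variables, and it vanishes by the cyclic identity. By (14), $[\hat U,c]=0$.

### Proof of (H)

Let $u\in U$. The expression $[[uv,x],y]$ is symmetric in $x,y$, by Step 2 and the Jacobi identity. It is skew in $v,x$, by Step 1 and the relation $[uv,x]+[vx,u]+[xu,v]=0$. So it vanishes, and $\hat U\subseteq K_2$.

By (14) and Step 2, $[[A,A],A]$ now lies in the two-sided annihilator of $\hat U$. This annihilator is an ideal by (7). If $A$ is prime and nonassociative, it is zero. ∎

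### Proof of (S)

A simple nonassociative $S$ equals its associator ideal. Step 2 consists of multilinear identities, so it holds in $S$ with the usual signs. Hence $S$ is strongly (−1,1).

Let $K=K_{\bar0}+K_{\bar1}$ be the space of elements supercommuting with all of $S$. Lemma 3 holds for it with signs. Let $N$ be the sum of $K_{\bar1}$ and the nilradical of $K_{\bar0}$.

If $a$ is even and $k\in K$, $b\in S$ are homogeneous, Lemma 3(iv) gives $(k,a,b)^2=0$. So $(K,S_{\bar0},S)\subseteq N$. If $a,b$ are odd, then $(\cdot,a,b)$ is an even derivation of $K$. It preserves $N$, because derivations preserve the nilradical in characteristic 0. Thus $(N,S,S)\subseteq N$, and $NS^\sharp$ is an ideal.

Suppose $N\neq0$. Then $S=NS^\sharp$, and so $S=S^2=N^2S^\sharp$. Any finite subset of $S$ therefore lies in $P^2S^\sharp$, where $P$ is an ideal of $K$ generated by finitely many homogeneous elements of $N$. Such an ideal is nilpotent. By (5) and the Leibniz rule,
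$$(P^iS^\sharp)(P^jS^\sharp)\subseteq P^{i+j-1}S^\sharp\qquad(i,j\ge2).$$
Hence $S$ is locally nilpotent. But by simplicity, a homogeneous $v\neq0$ lies in the ideal generated by $vS+Sv$. It therefore lies in every power of some finitely generated subalgebra. This contradiction shows that $N=0$.

Now $[S_{\bar0},S_{\bar1}]\subseteq K_{\bar1}=0$. Lemma 7 applies to $S_{\bar0}$ and gives $[S_{\bar0},S_{\bar0}]\subseteq N=0$. So $S_{\bar0}=K$, and this algebra has no nonzero nilpotent elements.

It remains to find a nonzero $(k,x,x)$ with $k$ even and $x$ odd. If there is none, all associators with an even entry vanish. Then (11), applied in $G(S)$, shows that for odd arguments $(w,x,y)z$ is symmetric in $x,y,z$. The cyclic identity gives $(x,x,x)=0$ and
$$(w,x,x)x=-2(x,x,w)x=-2(x,x,x)w=0 .$$
So $(S,S,S)S_{\bar1}=0$, and then $S_{\bar1}(S,S,S)=0$ by (10). Thus $(S,S,S)\subseteq K_{\bar1}=0$, contradicting nonassociativity. ∎
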